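\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\rf}{\mathfrak{r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
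\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Plane curves of bounded height]{Hilbert irreducibility uniformly in the degree: Plane curves of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hilbert irreducibility theorem for the universal smooth plane curve in which the height is bounded independently of the degree. Let $K$ be a number field in which some unramified prime has sufficiently large residue degree; all but finitely many cyclotomic fields qualify. For every $\epsilon>0$ we find a single finite set of integers of $K$ such that, in every degree $d\geq 3$, a plane curve with random coefficients from this set has, with probability at least $1-\epsilon$, a Jacobian with geometric endomorphism ring $\ZZ$ and open $\ell$-adic Galois images. The Hodge, Tate and Mumford--Tate conjectures then hold for all powers of the curve. Over an arbitrary number field, including $\QQ$, we prove the weaker statement that the number of isogeny factors is bounded by an absolute constant. The proofs combine point counting statistics over a fixed finite field with a quantitative Noether--Lefschetz theorem modulo $p^2$.
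\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal smooth hypersurface section of a projective variety has large monodromy, and one expects a random member of the family to inherit it. If the degree $d$ is fixed and the coefficients grow, this is a form of Hilbert's irreducibility theorem. Poonen \cite{Poonen} and Howe \cite{Howe} study the opposite limit, where $d\to\infty$ and the coefficients lie in a fixed finite field. In that limit, \cite{Howe} computes the average trace of Frobenius on the local systems built from the vanishing cohomology. Such averages do not tell us how large the Galois group of any one hypersurface is.

In this paper we determine that group for most plane curves of large degree whose coefficients lie in a suitable fixed finite set of algebraic integers. For hypersurfaces of dimension zero, the corresponding problem is the irreducibility of random polynomials of bounded height, and it has a substantial literature. We do not know of an earlier result of this kind for plane curves.

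\subsection{Large Galois images}
Let $K$ be a number field, and fix a $\ZZ$-basis $\omega_1,\dots,\omega_r$ of $\cO_K$. For a positive integer $H$, put
\[ \cN_H=\{n_1\omega_1+\dots+n_r\omega_r \;:\; 1\leq n_i\leq H\}. \]
By a \emph{random plane curve of degree $d$ and height $H$} we mean the curve $C\subset\PP^2_K$ cut out by a form of degree $d$ whose coefficients are independent and uniform in $\cN_H$. When $C$ is smooth, its Jacobian $J$ has dimension $g=(d-1)(d-2)/2$, and $\Gal(\overline K/K)$ acts on the Tate module $T_\ell J$ through $\GSp_{2g}(\ZZ_\ell)$.

We say that $K$ has \emph{large residue degree} if some rational prime unramified in $K$ has a prime factor in $K$ of residue degree at least $10^4$.

\begin{maintheorem}\label{thm:A}
Let $K$ be a number field of large residue degree, and let $\epsilon>0$. There is a positive integer $M$ with the following property. For every multiple $H$ of $M$ and every $d\geq 3$, with probability at least $1-\epsilon$ a random plane curve $C$ of degree $d$ and height $H$ is smooth and satisfies:
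\begin{enumerate}
\item $\End(J_{\overline K})=\ZZ$; in particular, $J$ is geometrically simple.
\item For every prime $\ell$, the image of $\Gal(\overline K/K)$ is open in $\GSp_{2g}(\ZZ_\ell)$.
\item The Hodge, Tate and Mumford--Tate conjectures hold for all powers of $C$ and of $J$.
\end{enumerate}
\end{maintheorem}

The content of the theorem is that $M$ does not depend on $d$.

\begin{example}
By the Chebotarev density theorem, the following fields have large residue degree: $\QQ(\zeta_m)$ for all but finitely many $m$; every field of prime degree greater than $10^4$; every $S_n$-field with $n\geq 10^4$; and every finite extension of one of these.
\end{example}

With no hypothesis on the field, we can still exclude small factors.

\begin{maintheorem}\label{thm:B}
Let $K$ be any number field, and let $\epsilon>0$. There is a positive integer $M$ such that, for every multiple $H$ of $M$ and every $d\geq3$, with probability at least $1-\epsilon$ a random plane curve of degree $d$ and height $H$ is smooth and every non-zero abelian subvariety of $J$ defined over $K$ has dimension greater than $10^{-9}g$. In particular, $J$ has fewer than $10^9$ simple isogeny factors over $K$.
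\end{maintheorem}

\begin{remark}\label{rmk:limits}
We expect Theorem \ref{thm:A} to hold over every number field, and to have an analog for hypersurfaces of every dimension. We prove neither statement. In particular, over $\QQ$ we obtain only Theorem \ref{thm:B}. The constants $10^4$ and $10^{-9}$ have not been optimized, but improving them would not reach $\QQ$ (cf.\ Remark \ref{rmk:whyQ}).
\end{remark}

\subsection{Lifts modulo $p^2$}
Both theorems come from a statement at a single prime. Let $k=\FF_q$ with $q=p^f$, let $W$ be the ring of Witt vectors of $k$, and let $U_d$ be the scheme of ternary forms of degree $d$ that define smooth curves.

\begin{maintheorem}\label{thm:C}
Let $p$ be odd. There are subsets $\Omega_d\subset U_d(W/p^2)$ with
\[ \lim_{d\to\infty}\frac{\#\Omega_d}{\#U_d(W/p^2)}=1 \]
such that the following holds for every form $\widetilde F\in U_d(W)$ whose reduction lies in $\Omega_d$. Let $\widetilde J$ be the Jacobian of the curve $\widetilde F=0$ over $W[1/p]$.
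\begin{enumerate}
\item Every non-zero abelian subvariety of $\widetilde J$ defined over $W[1/p]$ has dimension greater than $10^{-9}g$.
\item If $f\geq 10^4$, the endomorphism ring of $\widetilde J$ over an algebraic closure of $W[1/p]$ is $\ZZ$.
\end{enumerate}
\end{maintheorem}

Part (2) is a Noether--Lefschetz theorem for the square of a plane curve, with the words ``very general'' replaced by a congruence condition of density one. The precision $p^2$ is independent of $d$.

\begin{example}
Let $p$ be an odd prime unramified in $K$, with a prime factor $\pf$ of residue degree at least $10^4$, and take $H=p^2$. Among the plane curves of height $H$ whose equation is smooth modulo $\pf$, the proportion with $\End(J_{\overline K})=\ZZ$ tends to $1$ as $d\to\infty$.
\end{example}

\subsection{Probabilistic interpretation}
Fix $F\in U_d(k)$, and let $\cA$ be the ring of $k$-endomorphisms of its Jacobian. Each class in $\cA/p\cA$ gives an event on the set of lifts of $F$ to $W/p^2$, namely that this class survives in the lift. Theorem \ref{thm:C} is proved by a union bound over these events. It needs two estimates, each valid for almost all $F$.

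The first estimate says that there are few events: $\cA$ has rank at most $201d^2$, whereas the bound valid for all abelian varieties is $4g^2\sim d^4$. As in \cite{Poonen,BDFL,Howe}, we write the number of points of the curve as a sum of Bernoulli random variables indexed by the closed points of $\PP^2$. Here we must allow closed points of degree comparable to $g$. These variables are no longer independent, but they become four-wise independent once a negligible set of points is removed.

The second estimate says that each event is unlikely: a non-scalar class survives with probability at most $q^{-d^2/45}$. This rests on a lower bound for the rank of commutators with the Kodaira--Spencer map. The bound must be of order $d^2$, which is the order of the dimension of the whole family.

Thus there are at most $p^{201d^2}$ events, each of probability at most $p^{-fd^2/45}$. The number of events does not grow with $f$, because $\cA$ is a lattice over $\ZZ$ and not over $W$.

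\begin{remark}\label{rmk:whyQ}
The rank of $\cA$ is always at least $2g\sim d^2$, and $F$ has $q^{(d+1)(d+2)/2}$ lifts. So when $f=1$ there are more events than lifts, and a union bound over all of $\cA/p\cA$ cannot succeed. For Theorem \ref{thm:C}(1) we use only the endomorphisms supported on few Frobenius eigenvalues.
\end{remark}

\subsection{Related work}

\subsubsection{Fixed degree}
Landesman, Swaminathan, Tao and Xu \cite{LSTX} show that, in a rational family of abelian varieties with large monodromy, a density one set of fibers has adelic Galois image as large as possible. By Beauville's computation of the monodromy \cite{Beauville}, this applies to plane curves of a given degree. Other specialization theorems of this type are due to Ellenberg, Elsholtz, Hall and Kowalski \cite{EEHK} and to Zywina \cite{Zywina}. In these works the family is fixed and the height tends to infinity. We use \cite{LSTX} to treat finitely many small degrees. To pass from endomorphisms to Galois images we use a prime of nodal reduction, following Hall \cite{Hall}.

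\subsubsection{Random polynomials}
Bary-Soroker and Kozma \cite{BK} proved that a random polynomial of large degree with coefficients in $\{1,\dots,H\}$ is almost surely irreducible, with Galois group containing the alternating group, if $H$ has four distinct prime factors. Theorem \ref{thm:A} has the same shape. Their result was extended by Breuillard and Varj\'u \cite{BV}, assuming the Riemann hypothesis for Dedekind zeta functions, and by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK}; see also \cite{BBK}. Kogler \cite{Kogler} has recently proved the Odlyzko--Poonen conjecture on polynomials with coefficients in $\{0,1\}$. Theorem \ref{thm:B} is parallel to the results of Konyagin \cite{Konyagin} and \cite[Theorem 2]{BKK} that exclude factors of small degree.

Combined with Zarhin's theorem \cite{Zarhin}, these results control the endomorphisms of random hyperelliptic Jacobians of bounded height. That argument describes the $2$-torsion by the roots of one polynomial, and no such description is available for a general plane curve.

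\subsubsection{$p$-adic obstructions}
Maulik and Poonen \cite{MP} use crystalline cohomology to show that the locus where the Picard number jumps is $p$-adically nowhere dense. Costa and Sert\"oz \cite{CS} compute the same obstruction to finite precision in order to bound the endomorphisms of individual Jacobians. Theorem \ref{thm:C} shows that, when $f$ is large, precision $p^2$ almost always suffices. The idea of taking a large residue degree, so that the space of Hodge filtrations grows while the centralizer of Frobenius does not, comes from Lawrence and Venkatesh \cite{LV}.

\subsubsection{Noether--Lefschetz loci and zeros of zeta functions}
Section \ref{sec:inf} is modeled on the explicit Noether--Lefschetz theorems of Green \cite{Green}, Voisin \cite{Voisin} and Otwinowska \cite{Otwinowska}, and on the symmetrizer lemma \cite{DG}. In Section \ref{sec:count} we bound multiplicities of zeros by pair correlation, which is Montgomery's method \cite{Montgomery}. Traces of high powers of Frobenius over a fixed finite field were studied for hyperelliptic curves by Rudnick \cite{Rudnick}.

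\subsection{Outline}
Section \ref{sec:count} bounds the multiplicities of the Frobenius eigenvalues of a random plane curve over $k$. Section \ref{sec:inf} contains the estimate for the Kodaira--Spencer map. These two sections are independent of each other. We combine them in Section \ref{sec:cris} to prove Theorem \ref{thm:C}, and we deduce Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:global}.

\subsection{Notation}
In Sections \ref{sec:count}--\ref{sec:cris} the field $k=\FF_q$ is fixed and $d$ is sufficiently large. We write $S=k[x_0,x_1,x_2]$, and $S_j$ for its part of degree $j$. For $F\in U_d(k)$, we write $C$ for the curve $F=0$ and $J$ for its Jacobian. By \cite[Theorem 1.1]{Poonen},
\begin{equation}\label{eq:poonen}
\lim_{d\to\infty}\frac{\#U_d(k)}{\#S_d}=(1-q^{-1})(1-q^{-2})(1-q^{-3}).
\end{equation}
A property holds for \emph{almost all $F$} if the proportion of $F\in U_d(k)$ that satisfy it tends to $1$. By \eqref{eq:poonen}, it is enough to show that the exceptions have probability $o(1)$ for the uniform measure on $S_d$.

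We will often use that, for a non-zero form $E$ of degree $e\leq j$,
\begin{equation}\label{eq:hilb}
\dim (S/ES)_j=\frac{e(2j-e+3)}{2}.
\end{equation}

\section{Point counting results}\label{sec:count}

In this section we show that, for almost all $F$, the Frobenius eigenvalues of $C$ have bounded multiplicity on average. Write the eigenvalues as $\sqrt q\,e^{i\theta_1},\dots,\sqrt q\,e^{i\theta_{2g}}$, and put
\[ T_n=\sum_{j=1}^{2g}e^{in\theta_j}. \]
Then $T_0=2g$, $T_{-n}=T_n$, and $q^{n/2}T_n=q^n+1-\#C(\FF_{q^n})$ for $n\geq 1$.

\subsection{Closed points of large degree}
Put $t=\lfloor (d+5)/8\rfloor$. Then $8t-5\leq d$, and $t^2/3\geq d^2/200$ for large $d$.

\begin{definition}
A closed point $P$ of $\PP^2_k$ is \emph{free} if the restriction map $S_{2t-2}\to H^0(P,\cO_P(2t-2))$ is surjective.
\end{definition}

The second part of the next lemma is a standard argument about Hilbert functions of points in the plane (cf.\ \cite{Davis}).

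\begin{lemma}\label{lem:free}\hfill
\begin{enumerate}
\item Let $F$ be uniform in $S_d$. The events $F(P)=0$, for $P$ free, have probability $q^{-\deg P}$, and any four of them are independent.
\item If $P$ has degree $n\leq t^2/3$ and is not free, then $n\geq 2t$, and $P$ lies on a curve defined over $k$ of degree at most $\sqrt{2n/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $P$ is free, then $H^1(\cI_P(2t-2))=0$. Thus $\cI_P$ is $(2t-1)$-regular, and $\cI_P(2t-1)$ is globally generated. Given at most four distinct free points $P_i$, we can therefore find, for $j\neq i$, a form of degree $2t-1$ that vanishes at $P_j$ and not at $P_i$. Fix $i$, and multiply the product of these forms by $S_{2t-2}$. The resulting degree is at most $8t-5\leq d$, and we raise it to $d$ using a coordinate that does not vanish at $P_i$. This produces forms of degree $d$ that take any prescribed value at $P_i$ and vanish at the other points. So $S_d\to\bigoplus_i H^0(P_i,\cO_{P_i}(d))$ is surjective.

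(2) Any $n$ geometric points impose independent conditions in degrees at least $n-1$, so $n\geq 2t$. Let $I\subset S$ be the ideal of $P$. The space $I_t$ has codimension at most $n$ in $S_t$, so it is non-zero. Let $E$ be the greatest common divisor of its elements, and let $e=\deg E$.

If $e=0$, then over $\overline k$ the point $P$ lies in a complete intersection of two curves of degree $t$. By the Koszul resolution, this complete intersection imposes independent conditions in degree $2t-2$, and so $P$ is free. Hence $e\geq1$.

If $E(P)\neq0$, then $I_t=E\cdot I_{t-e}$, and the elements of $I_{t-e}$ have no common factor. Then neither do the elements of $S_eI_{t-e}\subset I_t$, which is a contradiction. So $E(P)=0$.

By \eqref{eq:hilb} we have $n\geq e(t-e/2)$. If $e>t/2$, this gives $n>3t^2/8$, which is excluded. So $e\leq t/2$, and $n\geq 3et/4\geq 3e^2/2$.
\end{proof}

\subsection{Traces of high powers of Frobenius}

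\begin{proposition}\label{prop:traces}
Fix $0<\delta\leq 1/200$, and let $L=\lfloor\delta d^2\rfloor$. For almost all $F$,
\[ \sum_{n=1}^{L}T_n^2\leq L^2. \]
\end{proposition}

\begin{proof}
For $F$ uniform in $S_d$ and $1\leq n\leq L$, consider the random variable
\[ Z_n=nq^{-n/2}\sum_{P\text{ free},\ \deg P=n}\left(\mathbf 1_{F(P)=0}-q^{-n}\right). \]
The sum has at most $(q^{2n}+q^n+1)/n$ terms. Lemma \ref{lem:free}(1) gives
\begin{align*}
\EE[Z_n^2]&\leq n(1+q^{-n}+q^{-2n})(1-q^{-n})\leq n,\\
\EE[Z_n^4]&\leq 3\,\EE[Z_n^2]^2+n^2q^{-n}\EE[Z_n^2]\leq 4n^2.
\end{align*}
It also shows that $Z_m^2$ and $Z_n^2$ are uncorrelated for $m\neq n$. So $\sum_{n\leq L}Z_n^2$ has mean at most $L(L+1)/2$ and variance at most $4L^3$. By Chebyshev's inequality it is at most $2L^2/3$ with probability $1-O(1/L)$. By the triangle inequality, it now suffices to prove that every $F\in U_d(k)$ satisfies
\begin{equation}\label{eq:error}
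\sum_{n=1}^L(T_n+Z_n)^2=O(d^2\log d).
\end{equation}

Let $R_n\subset\PP^2(\FF_{q^n})$ be the set of points that do not lie over a free closed point of degree exactly $n$. From the definitions,
\[ q^{n/2}(T_n+Z_n)=q^{-n}(\#R_n-1)-\#(C\cap R_n). \]
There are two kinds of points in $R_n$.

The first kind are defined over a proper subfield of $\FF_{q^n}$. There are $O(q^n)$ of them. Since $\#C(\FF_{q^j})$ is bounded both by $d(q^j+1)$ and by $q^j+1+2gq^{j/2}$, the number that lie on $C$ is
\[ O\left(\min(dq^{n/2},\ q^{n/2}+d^2q^{n/4})\right). \]

The second kind lie over closed points of degree $n$ that are not free. By Lemma \ref{lem:free}(2), they exist only if $n\geq 2t$, and then they lie on a union of at most $q^{n/3+O(\sqrt n)}$ curves of degree less than $d$. Each such curve has at most $d(q^n+1)$ points over $\FF_{q^n}$. It meets the geometrically irreducible curve $C$ in at most $d^2$ points. So these points contribute $O(d^2q^{-n/6+O(\sqrt n)})$ to $T_n+Z_n$, and this is $o(1)$ because $n\geq 2t$.

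Altogether $T_n+Z_n=O(1+\min(d,d^2q^{-n/4}))$, which gives \eqref{eq:error}.
\end{proof}

\subsection{Multiplicities and symmetries}
We write $m_\alpha$ for the multiplicity of the Frobenius eigenvalue $\alpha$. Sums over $\alpha$ run over distinct eigenvalues.

\begin{corollary}\label{cor:mult}
Almost all $F$ have the following two properties.
\begin{enumerate}
\item $\sum_\alpha m_\alpha^2\leq 201d^2$.
\item For every set $\Sigma$ of at most $10^{-9}d^2$ eigenvalues, $\sum_{\alpha\in\Sigma}m_\alpha^2\leq 6d^2/1000$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume the conclusion of Proposition \ref{prop:traces}. Put $w_n=1-|n|/L$. The Fej\'er kernel $\phi(\theta)=\sum_{|n|<L}w_ne^{in\theta}$ is non-negative, and $\phi(0)=L$. Therefore
\[ L\sum_\alpha m_\alpha^2\leq\sum_{j,j'}\phi(\theta_j-\theta_{j'})=\sum_{|n|<L}w_nT_n^2\leq 4g^2+2L^2. \]
Taking $\delta=1/200$ gives (1).

For (2), let $T'_n$ be the part of the sum $T_n$ that comes from the eigenvalues in $\Sigma$, and put $Q=\sum_{|n|<L}w_n|T_n'|^2$. As above, $L\sum_{\alpha\in\Sigma}m_\alpha^2\leq Q$. By Cauchy--Schwarz, $T'_0\leq(Q\,\#\Sigma/L)^{1/2}$. Using $\phi\geq0$ and Cauchy--Schwarz again,
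\[ Q\leq\sum_{|n|<L}w_nT_n'T_n\leq 2g\,(Q\,\#\Sigma/L)^{1/2}+(2L^2Q)^{1/2}. \]
It follows that
\[ \sum_{\alpha\in\Sigma}m_\alpha^2\leq \frac{Q}{L}\leq \frac{8g^2\,\#\Sigma}{L^2}+4L. \]
Take $\delta=1/1000$. Then $L\geq 2g/1000$ for large $d$, so the right side is at most $2\cdot10^6\,\#\Sigma+4d^2/1000$.
\end{proof}

The next lemma will let us pass from rational to geometric endomorphisms.

\begin{lemma}\label{lem:rotation}
For almost all $F$, there is no integer $s\geq 2$ such that $T_n=0$ for every $n$ not divisible by $s$.
\end{lemma}

\begin{proof}
Let $X_n$ be the number of closed points of degree $n$ on $C$. If $n$ is prime, then $T_n=0$ means that $X_1+nX_n=q^n+1$. By \cite[Theorem C]{Howe}, which rests on \cite[Theorem 1.2]{Poonen}, the variables $X_1$ and $X_n$ on $U_d(k)$ converge as $d\to\infty$ to independent binomial variables. The second has $(q^{2n}+q^n-q^2-q)/n$ trials and success probability $(q^{2n}-1)/(q^{3n}-1)$. Its variance tends to infinity with $n$, so its largest atom $\epsilon_n$ tends to $0$. The limiting probability that $T_n=0$ is at most $\epsilon_n$.

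Given distinct primes $n$ and $n'$, an integer $s\geq2$ fails to divide one of them. So the exceptional $F$ have upper density at most $\epsilon_n+\epsilon_{n'}$, which can be made arbitrarily small.
\end{proof}

\section{Some infinitesimal geometry}\label{sec:inf}

In this section we prove that, for almost all $F$, only scalars commute with a large space of Kodaira--Spencer operators. We allow $p$ to divide $d$, so we do not use the duality of the Jacobian ring.

\subsection{The Kodaira--Spencer map}
Let $F\in U_d(k)$, and identify $\omega_C$ with $\cO_C(d-3)$. The twists of the sequence
\[ 0\to T_C\to T_{\PP^2}|_C\to\cO_C(d)\to0 \]
give an $S$-linear connecting map
\[ \partial: S_j\to H^1(C,T_C(j-d))=H^1(C,\cO_C(j-2d+3)). \]
It kills the ideal $\jf$ generated by $F$ and its three partial derivatives. Since $H^1(\PP^2,T_{\PP^2}(i))=0$ for $i\neq-3$, every section of $T_{\PP^2}(j-d)|_C$ extends to $\PP^2$ when $j\neq 2d-3$. With the Euler sequence, this gives
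\begin{equation}\label{eq:kernel}
\ker(\partial|_{S_j})=\jf_j\qquad\text{for } j\neq 2d-3.
\end{equation}
For $G\in S_d$, the class $\partial G$ is, up to a universal sign, the Kodaira--Spencer class of the first order deformation of $F$ in the direction $G$. Cup product with it is the map
\[ \kappa(G):S_{d-3}=H^0(C,\omega_C)\to H^1(C,\cO_C),\qquad v\mapsto\partial(Gv). \]

\subsection{Differential operators of small degree}
Let $\cD_m$ be the space of maps $D:S_d\to S_{d+m-2}$ of the form
\[ D(G)=\sum_{a=0}^2\xi_a\frac{\partial G}{\partial x_a}+\eta G,\qquad \xi_a\in S_{m-1},\quad\eta\in S_{m-2}. \]
Thus $\jf_{d+m-2}=\{D(F):D\in\cD_m\}$, and $\cD_0=0$.

\begin{lemma}\label{lem:divide}
Let $D\in\cD_m$, and let $E$ be a non-zero form of degree $e$. If $D(S_d)\subset ES$, then $D/E\in\cD_{m-e}$.
\end{lemma}

\begin{proof}
Let $\cP$ be the bundle of first order jets of $\cO(d)$. It is generated by the jets of the elements of $S_d$. The partial derivatives and Euler's relation give an exact sequence
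\[ 0\to\cP\to\cO(d-1)^{\oplus 3}\oplus\cO(d)\xrightarrow{(x_0,x_1,x_2,-d)}\cO(d)\to0. \]
Line bundles on $\PP^2$ have no $H^1$, so dualizing identifies $\cD_m$ with the space of maps $\cP\to\cO(d+m-2)$. By hypothesis, the map attached to $D$ lands in the subsheaf $E\cdot\cO(d+m-e-2)$.
\end{proof}

\begin{definition}
A form $F\in U_d(k)$ is \emph{typical} if the following holds. Whenever $1\leq e\leq m\leq d/10$, $E\in S_e$ is irreducible over $k$, and $D\in\cD_m$ satisfies $D(F)\in ES$, we have $D(S_d)\subset ES$.
\end{definition}

\begin{lemma}\label{lem:typical}
Almost all $F$ are typical.
\end{lemma}

\begin{proof}
Fix $e$, $m$, $E$ and $D$ as in the definition, with $D(S_d)\not\subset ES$. Let $R$ be the domain $S/ES$, and let $\rho$ be the rank of the non-zero map $\overline D:S_d\to R$ induced by $D$. For $h\in S_{d-1}$,
\[ x_aD(x_bh)-x_bD(x_ah)=(x_a\xi_b-x_b\xi_a)h. \]
If some $x_a\xi_b-x_b\xi_a$ is non-zero in $R$, this shows that $2\rho\geq\dim R_{d-1}$. Otherwise there is a $\lambda$ in the fraction field of $R$ with $\xi_a=\lambda x_a$ for all $a$. Then $\overline D$ is multiplication by $d\lambda+\eta$, so $\rho=\dim R_d$. In both cases $\rho\geq e(2d-e)/4$, by \eqref{eq:hilb}. A uniform $F\in S_d$ satisfies $\overline D(F)=0$ with probability $q^{-\rho}$.

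Given $e$ and $m$, there are at most $q^{e(e+5)/2}$ choices for $E$. For each of them there are at most $q^{4em}$ choices for $\overline D$, since only the classes of $\xi_a$ and $\eta$ in $R$ matter. For $e\leq m\leq d/10$,
\[ \frac{e(e+5)}2+4em-\frac{e(2d-e)}4\leq e\left(\frac52-\frac d{40}\right). \]
So for $d\geq100$ the forms that are not typical have probability at most $d^2q^{5/2-d/40}$.
\end{proof}

\subsection{A quantitative symmetrizer lemma}

\begin{proposition}\label{prop:rank}
Let $F$ be typical, and let $v\in S_{d-2}$ be non-zero. Then the map
\[ S_{d-1}\to H^1(C,\cO_C),\qquad h\mapsto\partial(hv) \]
has rank at least $9d^2/200$.
\end{proposition}

\begin{proof}
Let $\rho$ be the rank. By \eqref{eq:kernel}, $\partial v\neq0$. By Serre duality, the functional
\[ \mu:S_{2d-4}\to H^1(C,\omega_C)=k,\qquad h\mapsto\partial(hv) \]
is non-zero. Moreover, for $j\leq 2d-4$ the ideal $I=\{h:\partial(hv)=0\}$ is given by
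\[ I_j=\{h\in S_j:\mu(hS_{2d-4-j})=0\}. \]
So $A=S/I$ is an Artinian Gorenstein algebra of socle degree $2d-4$. We have $\jf\subset I$ and $\rho=\dim A_{d-1}=\dim A_{d-3}$.

By \cite[Theorem 4.2]{Stanley}, the Hilbert function of a graded Artinian Gorenstein quotient of a polynomial ring in three variables is non-decreasing up to half of the socle degree. Hence $\dim A_u\leq\rho$ for $u=\lfloor d/2\rfloor-1$. If $I_u=0$, then $\rho\geq\dim S_u\geq 9d^2/200$. Otherwise, let $E$ be the greatest common divisor of the elements of $I_u$, and let $e\leq u$ be its degree. By \eqref{eq:hilb},
\begin{equation}\label{eq:rho}
\rho\geq \frac{e(2u-e+3)}2\geq\frac{e(d-e)}2.
\end{equation}

We claim that $E\in I$. This is clear if $e=u$, so let $e<u$. We may check the claim over $\overline k$. There the space $E^{-1}I_u$ contains two coprime forms $h_1,h_2$ of degree $u-e$. Since $C$ is smooth, $\jf_d$ has no base points, so it contains a form $h_3$ such that $h_1,h_2,h_3$ is a regular sequence. The ideal $(h_1,h_2,h_3)$ contains every form of degree greater than $2(u-e)+d-3$. Because $2u\leq d-2$, it contains $S_{2d-4-e}$. Each $Eh_i$ lies in $I$, so $\mu(ES_{2d-4-e})=0$. This proves the claim.

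By \eqref{eq:kernel}, the claim gives $Ev=D(F)$ for some $D\in\cD_e$. Suppose that $e\leq d/10$. If $E_1$ is an irreducible factor of $E$, then $D(S_d)\subset E_1S$ because $F$ is typical. By Lemma \ref{lem:divide} we may cancel $E_1$ from both $E$ and $D$. After cancelling all the factors of $E$ in turn, we obtain $v=D'(F)$ with $D'\in\cD_0=0$. This contradicts $v\neq0$.

Therefore $d/10<e\leq d/2$, and \eqref{eq:rho} gives $\rho\geq 9d^2/200$.
\end{proof}

\begin{proposition}\label{prop:symm}
Let $F$ be typical. Let $\alpha$ and $\beta$ be $k$-linear endomorphisms of $H^0(C,\omega_C)$ and $H^1(C,\cO_C)$, respectively. If
\[ \cG=\{G\in S_d:\beta\,\kappa(G)=\kappa(G)\,\alpha\} \]
has codimension less than $d^2/45$ in $S_d$, then $\alpha$ and $\beta$ are both multiplication by the same scalar $\lambda\in k$.
\end{proposition}

\begin{proof}
Fix $y\in S_{d-4}$ and indices $a\neq b$. The $h\in S_{d-1}$ such that $x_ah$ and $x_bh$ both lie in $\cG$ form a subspace of codimension less than $2d^2/45<9d^2/200$. For such $h$,
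\[ \partial\big(x_ah\,\alpha(x_by)\big)=\beta\big(\partial(x_ax_bhy)\big)=\partial\big(x_bh\,\alpha(x_ay)\big). \]
By Proposition \ref{prop:rank}, $x_a\alpha(x_by)-x_b\alpha(x_ay)=0$. It follows that the rational function $\alpha(w)/w$ is the same for all monomials $w$ of degree $d-3$. Taking $w=x_0^{d-3}$ and $w=x_1^{d-3}$ shows that it is a constant $\lambda$.

Now $\beta-\lambda$ kills the span of $\partial(\cG\cdot S_{d-3})$, so it remains to show that this span is $H^1(C,\cO_C)$. If it is not, Serre duality gives a non-zero $w\in S_{d-3}$ with $\partial(w\,\cG\, S_{d-3})=0$, and hence $\partial(w\,\cG)=0$. Then $\partial(h\cdot x_0w)=0$ whenever $x_0h\in\cG$. This contradicts Proposition \ref{prop:rank} for $v=x_0w$.
\end{proof}

\section{Crystalline results}\label{sec:cris}

This section contains the proof of Theorem \ref{thm:C}. From now on $p$ is odd.

\subsection{The Hodge filtration of a lift}\label{subsec:fil}
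Fix $F\in U_d(k)$, and let $\cA=\End_k(J)$. Let
\[ \DD=H^1_{\mathrm{cris}}(C/W)=H^1_{\mathrm{cris}}(J/W), \]
with its semilinear Frobenius $\varphi$. The elements of $\cA$ act $W$-linearly on $\DD$ and commute with $\varphi$. They preserve the exact sequence
\[ 0\to H^0(C,\omega_C)\to\DD/p\DD\to H^1(C,\cO_C)\to0. \]
The quotient $\DD/p\DD$ is the Dieudonn\'e module of $J[p]$, and $H^0(C,\omega_C)$ is the kernel of $\varphi$ on it \cite{Oda}. An endomorphism that kills $J[p]$ is divisible by $p$, so $\cA/p\cA$ acts faithfully on $\DD/p\DD$.

Let $\widetilde F\in U_d(W)$ be a lift of $F$. The de Rham cohomology of the curve $\widetilde F=0$ is canonically isomorphic to $\DD$ \cite[\S7]{BO}. Its Hodge filtration gives a direct summand $\Fil(\widetilde F)\subset\DD$ lifting $H^0(C,\omega_C)$. Put
\[ \cB(\widetilde F)=\{a\in\cA: a\Fil(\widetilde F)\subset\Fil(\widetilde F)\}. \]
This is a subring of $\cA$, and $\cA/\cB(\widetilde F)$ is torsion-free. We use three standard facts.

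\begin{enumerate}
\item[(i)] Reduction modulo $p$ embeds $\End_{W[1/p]}(\widetilde J)$ into $\cB(\widetilde F)$. Indeed, an endomorphism extends to the Jacobian over $W$, and the comparison with de Rham cohomology is functorial.

\item[(ii)] We have $\varphi\Fil(\widetilde F)\subset p\DD$ and $p^{-1}\varphi\Fil(\widetilde F)+\varphi\DD=\DD$. This holds because $p\DD\subset\varphi\DD$, and the preimage of $p\DD$ under $\varphi$ is $\Fil(\widetilde F)+p\DD$.

\item[(iii)] Let $\widetilde G$ be a form over $W$ lifting $G\in S_d$. Modulo $p^2$, the summand $\Fil(\widetilde F+p\widetilde G)$ is the graph of $\pm p\,\kappa(G)$ over $\Fil(\widetilde F)$. That is, it consists of the vectors $v+pw$ with $v\in\Fil(\widetilde F)$ and $w\in\DD$ mapping to $\pm\kappa(G)(v\bmod p)$ in $H^1(C,\cO_C)$.
\end{enumerate}

To see (iii), recall that the de Rham cohomology groups of the two lifts are identified by the Taylor series of the Gauss--Manin connection along the line $\widetilde F+s\widetilde G$ \cite[\S\S6--7]{BO}. Since $p$ is odd, $p^j/j!$ is divisible by $p^2$ for $j\geq2$. So only the linear term matters, and its graded piece is cup product with the Kodaira--Spencer class \cite[\S1.4]{Katz72}.

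\subsection{The probability that an endomorphism lifts}
Let $F_2\in U_d(W/p^2)$ be a lift of $F$. We say that a class $\overline a\in\cA/p\cA$ \emph{survives} in $F_2$ if it lies in the image of $\cB(\widetilde F)$ for some lift $\widetilde F\in U_d(W)$ of $F_2$.

\begin{proposition}\label{prop:survive}
Let $F$ be typical, and let $\overline a\in\cA/p\cA$ be a class outside $\FF_p$. The proportion of lifts $F_2$ of $F$ in which $\overline a$ survives is at most $q^{-d^2/45}$.
\end{proposition}

\begin{proof}
We may assume that there are a lift $\widetilde F$ of $F$ and an element $a\in\cB(\widetilde F)$ representing $\overline a$. Let $\alpha$ and $\beta$ be the maps that $a$ induces on $H^0(C,\omega_C)$ and $H^1(C,\cO_C)$.

We first show that $\alpha$ and $\beta$ are not both multiplication by one scalar $\lambda$. By (ii), the formula $(v,w)\mapsto p^{-1}\varphi(v)+\varphi(w)$ defines a semilinear surjection
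\[ \frac{\Fil(\widetilde F)}{p\Fil(\widetilde F)}\oplus\frac{\DD}{\Fil(\widetilde F)+p\DD}\longrightarrow\DD/p\DD, \]
which commutes with $a$. If $a$ acts on the source as $\lambda$, then it acts on $\DD/p\DD$ as $\lambda^p$. Restricting to $H^0(C,\omega_C)$ gives $\lambda^p=\lambda$, so $\lambda\in\FF_p$. Since $\cA/p\cA$ acts faithfully, $\overline a=\lambda$, contrary to the hypothesis.

The lifts of $F$ to $W/p^2$ are the forms $\widetilde F+pG$ with $G\in S_d$. Suppose that $\overline a$ survives in $\widetilde F+pG$. Then some element of $a+p\cA$ preserves $\Fil(\widetilde F+p\widetilde G)$, for some lift $\widetilde G$ of $G$. Every element of $p\cA$ preserves this summand modulo $p^2$, because $\cA$ preserves it modulo $p$. So, modulo $p^2$, the element $a$ preserves both $\Fil(\widetilde F)$ and $\Fil(\widetilde F+p\widetilde G)$. By (iii), this means that
\[ \beta\,\kappa(G)=\kappa(G)\,\alpha. \]
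By Proposition \ref{prop:symm}, such $G$ lie in a $k$-subspace of codimension at least $d^2/45$.
\end{proof}

\subsection{A union bound and the proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F$ be typical, and suppose that it satisfies the conclusions of Corollary \ref{cor:mult} and Lemma \ref{lem:rotation}. By Lemma \ref{lem:typical}, almost all $F$ do so. Every element of $U_d(k)$ has the same number of lifts. It is therefore enough to show that the theorem holds above all but a proportion $o(1)$ of the lifts $F_2$ of $F$, uniformly in $F$.

Fix a prime $\ell\neq p$, and let $V=T_\ell J\otimes\overline\QQ_\ell$. The Frobenius endomorphism $\pi$ acts semisimply on $V$, and $\cA\otimes\overline\QQ_\ell$ embeds in its commutant. For every lift $\widetilde F$, specialization identifies $V$ with $T_\ell\widetilde J\otimes\overline\QQ_\ell$, and inertia acts trivially on this space.

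\emph{Part (1).} For a set $\Sigma$ of eigenvalues of $\pi$, let $\cA_\Sigma\subset\cA$ be the subgroup of elements that kill the eigenspaces for all eigenvalues outside $\Sigma$. Its rank is at most $\sum_{\alpha\in\Sigma}m_\alpha^2$, and $\cA/\cA_\Sigma$ is torsion-free.

Put $\gamma=10^{-9}$. There are at most $d^2$ eigenvalues, so the number of sets with $\#\Sigma\leq\gamma d^2$ is at most $(3/\gamma)^{\gamma d^2}\leq p^{d^2/1000}$. By Corollary \ref{cor:mult}(2), the images of the corresponding groups $\cA_\Sigma$ in $\cA/p\cA$ contain at most $p^{d^2/100}$ classes in total. Discard the lifts $F_2$ in which one of these classes outside $\FF_p$ survives. By Proposition \ref{prop:survive}, we have discarded a proportion at most
\[ p^{d^2/100}q^{-d^2/45}=o(1). \]

Let $\widetilde F$ lift a remaining $F_2$. Suppose that $\widetilde J$ has an abelian subvariety $A$, defined over $W[1/p]$, with $0<\dim A\leq\gamma g$. Let $\Sigma$ be the set of eigenvalues of $\pi$ on $T_\ell A$. Then $\#\Sigma\leq2\gamma g\leq\gamma d^2$. By Poincar\'e reducibility, $\widetilde J$ has an endomorphism with image $A$. By (i), it gives a non-zero element of $\cA_\Sigma\cap\cB(\widetilde F)$. Dividing by a power of $p$, we obtain
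\[ a\in\cA_\Sigma\cap\cB(\widetilde F),\qquad a\notin p\cA. \]
The endomorphism $a$ is not an isogeny, so it is not invertible on $J[p]$. Its class in $\cA/p\cA$ is therefore outside $\FF_p$. This class survives in $F_2$, which is a contradiction.

\emph{Part (2).} Assume that $f\geq10^4$. By Corollary \ref{cor:mult}(1), the ring $\cA/p\cA$ has at most $p^{201d^2}$ elements. Discard also the lifts in which any class outside $\FF_p$ survives. Since $10^4/45>222$, their proportion is at most
\[ p^{201d^2}q^{-d^2/45}\leq p^{-21d^2}. \]
Let $\widetilde F$ lift a remaining $F_2$. Then $\cB(\widetilde F)/p\cB(\widetilde F)$ injects into $\cA/p\cA$ with image $\FF_p$. So $\cB(\widetilde F)$ has rank one, and (i) gives $\End_{W[1/p]}(\widetilde J)=\ZZ$.

Let $B$ be the tensor product of the geometric endomorphism ring of $\widetilde J$ with $\overline\QQ_\ell$. It is a product of some number $s$ of matrix algebras, and it acts faithfully on $V$. The Galois group acts on $B$ through a finite cyclic group generated by conjugation by $\pi$. By what we have just proved, the invariants have dimension one.

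It follows that $\pi$ permutes the $s$ factors of $B$ cyclically, and that the invariants of $\pi^s$ in one factor have dimension one. An automorphism of an algebra of $n\times n$ matrices is inner, so its invariants have dimension at least $n$. Hence $B=\overline\QQ_\ell^{\,s}$. The idempotents of $B$ then decompose $V$ into $s$ summands that $\pi$ permutes cyclically, so $T_n=0$ whenever $s\nmid n$. By Lemma \ref{lem:rotation}, $s=1$. Thus the geometric endomorphism ring is $\ZZ$.
\end{proof}

\section{Results over number fields}\label{sec:global}

We now deduce Theorems \ref{thm:A} and \ref{thm:B}. Let $F$ be a random form of degree $d$ with coefficients in $\cN_H$. If $M$ divides $H$, then $F$ is uniformly distributed modulo $M\cO_K$. In particular, its reductions modulo the distinct primes of $K$ dividing $H$ are uniform and independent.

\subsection{Nodal reduction}
We call a plane curve over a field \emph{one-nodal} if it has exactly one singular geometric point, and this point is an ordinary double point.

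\begin{lemma}\label{lem:node}
Let $r$ be an odd prime. For all large $d$, a uniform ternary form of degree $d$ over $\FF_r$ defines a one-nodal curve with probability at least $1/(5r)$.
\end{lemma}

\begin{proof}
Let $P\in\PP^2(\FF_r)$. A proportion $r^{-3}(1-r^{-1})$ of the second order Taylor expansions at $P$ define an ordinary double point. By \cite[Theorem 1.2]{Poonen}, the forms that have such an expansion and are smooth away from $P$ have limiting density
\[ r^{-3}(1-r^{-1})\cdot(1-r^{-1})(1-r^{-2})\geq\frac1{4r^3}. \]
These sets are disjoint as $P$ varies, and there are more than $r^2$ of them.
\end{proof}

The next lemma is the $\ell$-adic form of Hall's criterion \cite{Hall}.

\begin{lemma}\label{lem:open}
Let $F$ be a form of degree $d\geq3$ over $\cO_K$ defining a smooth curve $C$ over $K$, with $\End(J_{\overline K})=\ZZ$. Suppose that $F$ defines a one-nodal curve modulo each of two primes of $K$ with different residue characteristics. Then $C$ satisfies parts (2) and (3) of Theorem \ref{thm:A}.
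\end{lemma}

\begin{proof}
Fix $\ell$, and let $\rf$ be one of the two primes that does not divide $\ell$. By B\'ezout's theorem, a one-nodal plane curve of degree at least $3$ is geometrically irreducible. So $J$ has semistable reduction of toric rank one at $\rf$ \cite[Chapter 9]{BLR}. By \cite[Expos\'e IX]{SGA7}, inertia at $\rf$ acts unipotently on $T_\ell J\otimes\QQ_\ell$, with invariants of codimension one. Thus the Galois image contains a transvection.

Let $G_\ell\subset\GSp_{2g}$ be the Zariski closure of the Galois image. By Faltings' theorem \cite{Faltings}, its identity component is reductive and acts absolutely irreducibly. A semisimple Lie subalgebra of $\mathfrak{gl}_{2g}$ that acts absolutely irreducibly and is normalized by a transvection is $\mathfrak{sl}_{2g}$ or a symplectic Lie algebra \cite[Theorem 1.5]{Katz90}. Hence $G_\ell$ contains $\Sp_{2g}$. The similitude character is the cyclotomic character, so $G_\ell=\GSp_{2g}$. By Bogomolov's theorem \cite{Bogomolov}, the Galois image is open in $G_\ell(\QQ_\ell)$. This proves (2).

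The Mumford--Tate group is contained in $\GSp_{2g}$, and over $\QQ_\ell$ it contains the identity component of $G_\ell$ \cite{Deligne}. So it equals $\GSp_{2g}$, which is the Mumford--Tate conjecture. Every Hodge class or Tate class on a power of $C$ or of $J$ is then invariant under $\Sp_{2g}$. By the first fundamental theorem of invariant theory, it is a linear combination of products of divisor classes. This proves (3).
\end{proof}

\subsection{Uniformity in the degree}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the hypothesis on $K$ and the Chebotarev density theorem, infinitely many rational primes unramified in $K$ have a prime factor of residue degree at least $10^4$. Choose such a factor $\pf$, lying over an odd prime $p$, with norm $q$ so large that the limit \eqref{eq:poonen} exceeds $1-\epsilon/2$. The completion of $\cO_K$ at $\pf$ is $W(\FF_q)$. By Theorem \ref{thm:C}(2), if $p^2\mid H$ and $d$ is large, then with probability at least $1-\epsilon/2$ the curve $C$ is smooth and $\End(J_{\overline K})=\ZZ$.

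The sum of $1/r$ over the rational primes $r$ that split completely in $K$ diverges. Choose finitely many odd such primes $r_1,\dots,r_n$, and a prime $\rf_i$ of $K$ above each $r_i$. Suppose that $r_1\cdots r_n\mid H$. If $\sum 1/r_i$ is large enough, then Lemma \ref{lem:node} and independence show that, for large $d$, the reduction of $F$ is one-nodal at two or more of the $\rf_i$ with probability at least $1-\epsilon/2$.

Let $M_0=p^2r_1\cdots r_n$. The conditions imposed in the last two paragraphs depend only on $F$ modulo $M_0$. So, by Lemma \ref{lem:open}, there is a $d_0$ such that the theorem holds for all $d\geq d_0$ and all multiples $H$ of $M_0$.

It remains to treat the degrees $3\leq d<d_0$. For each of them the universal plane curve has open monodromy \cite{Beauville}. By \cite[Theorem 1.1 and \S1.3]{LSTX}, the forms over $\cO_K$ whose Galois image is not open in $\GSp_{2g}(\widehat\ZZ)$ have density zero when ordered by the size of their coefficients. The singular forms also have density zero. So, for fixed $d$, the probability that $C$ is smooth with open Galois image tends to $1$ as $H\to\infty$. An open image implies (1), and it implies (3) by the last paragraph of the proof of Lemma \ref{lem:open}. We take $M$ to be a sufficiently large multiple of $M_0$.
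\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a prime $\pf$ of $K$, lying over an odd prime $p$ unramified in $K$, with norm so large that the limit \eqref{eq:poonen} exceeds $1-\epsilon$. An abelian subvariety defined over $K$ is also defined over the completion at $\pf$. So Theorem \ref{thm:C}(1) gives the result for all multiples $H$ of $p^2$ and all $d$ beyond a bound independent of $H$. In each of the remaining degrees, $J$ is simple with probability tending to $1$ as $H\to\infty$, as in the preceding proof. We take $M$ to be a sufficiently large multiple of $p^2$.
\end{proof}

\end{document}
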